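\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf A signature criterion for quaternionic slice regular structures on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gentili, Gori and Sarfatti defined quaternionic regular manifolds by asking the changes of coordinates to be slice regular. Several families of examples have been constructed since then, and the compact affine ones have been classified in quaternionic dimension one. It has remained unknown which closed $4$-manifolds carry such a structure.

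This work solves that problem: a closed connected smooth $4$-manifold has a slice regular atlas if, and only if, it is orientable and its signature is zero. In particular, the complex projective plane and the K3 surface have none, while every closed orientable hyperbolic $4$-manifold has one. The proof combines a local extension theorem of Gentili and Stoppato for non-symmetric domains with Chern--Weil theory and with the theory of immersions.
\end{abstract}


\section{Introduction}\label{sec:introduction}

Every orientable surface has a holomorphic atlas. We address the corresponding question in real dimension four, with the slice regular functions of Gentili and Struppa~\cite{advances} in place of holomorphic functions. We write $\hh$ for the quaternions, $\s$ for the sphere of imaginary units and $L_I$ for the plane $\rr+\rr I$, where $I\in\s$. The open upper half-plane of $\cc$ is $\cc^+$. A set $D\subseteq\cc$ that is invariant under conjugation determines the set
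\[\widetilde D:=\{x+yI : x+iy\in D,\ I\in\s\},\]
and the subsets of $\hh$ of this form are called \emph{symmetric}. All manifolds are smooth and all atlases belong to the given smooth structure.

\begin{definition}
A function $f:\Omega\to\hh$ on a domain $\Omega\subseteq\hh$ is \emph{slice regular} if its restriction to each $\Omega\cap L_I$ is of class $C^1$ and solves $(\partial_x+I\partial_y)f(x+yI)=0$. We call $\Omega$ a \emph{slice domain} if it meets $\rr$ and all the sets $\Omega\cap L_I$ are connected.
\end{definition}

The next definition is the pointwise version of the approach of Ghiloni and Perotti~\cite{perotti}.

\begin{definition}
A function $f$ is \emph{left regular} at a point if, near that point,
\begin{equation}\label{stem}
f(x+yI)=\alpha(x+iy)+I\beta(x+iy),
\end{equation}
where the \emph{stem} $\alpha+i\beta$ is a holomorphic $\hh\otimes_\rr\cc$-valued function on a conjugation invariant open set, with $\alpha$ even and $\beta$ odd in $y$. \emph{Right regular} functions are defined with $\beta I$ in place of $I\beta$. If $\alpha,\beta$ are real-valued, $f$ is \emph{slice preserving}.
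\end{definition}

Slice regular functions on symmetric slice domains have the form~\eqref{stem}, by the Representation Formula of~\cite{advancesrevised}. Gentili and Stoppato removed the symmetry hypothesis, at the price of a local conclusion~\cite[Theorem 3.2]{local}.

\begin{theorem}[Local Extension]\label{localextension}
Near each point of its domain, a slice regular function on a slice domain agrees with some slice regular function defined on a symmetric slice domain. In particular, it is left regular at each point.
\end{theorem}

Gentili, Gori and Sarfatti~\cite{direct} introduced \emph{quaternionic regular manifolds}, whose transition maps are restrictions of slice regular functions. Those of real dimension four are called \emph{quaternionic curves}. To make our result independent of the variant of slice regularity that one adopts, we consider a broad and a narrow notion of atlas.

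\begin{definition}
An atlas with values in $\hh$ is \emph{locally regular} if each transition map is left or right regular at each point. It is \emph{slice regular} if each transition map is the restriction of a slice regular function on a slice domain.
\end{definition}

The basic compact quaternionic curves are the projective line $\hh\mathbb{P}^1=S^4$, the Hopf manifolds and the tori of Bisi and Gentili~\cite{tori}. Further constructions, also in higher dimension, appear in~\cite{direct,hopf}. When the transition maps are affine, $q\mapsto qa+b$, one recovers the manifolds of Sommese~\cite{sommese}. In that case the only compact curves are tori and Hopf surfaces~\cite{kato,affine}.

These works leave the general existence problem open, and we know of no obstruction in the literature other than orientability. One difficulty is that slice regularity survives neither composition nor inversion. Another is that overlaps of charts are not symmetric. Our main result settles the problem for closed $4$-manifolds.

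\begin{theorem}[Signature Criterion]\label{main}
For a closed connected $4$-manifold $M$, the following are equivalent.
\begin{enumerate}
\item $M$ has a slice regular atlas.
\item $M$ has a locally regular atlas.
\item $M$ is orientable and its signature $\sigma(M)$ is zero.
\end{enumerate}
When they hold, the slice domains in {\rm 1.} can be taken symmetric.
\end{theorem}

The implication $1\Rightarrow2$ is Theorem~\ref{localextension}. The method of~\cite{local} is to recover the stem from nearby slices, to spread the resulting identities by the Identity Principle, and to reach the real axis through a thin neighborhood of a path. The first two steps loosely resemble the way we determine all possible transition maps. We use the third to produce transition maps from multivalued stems, a phenomenon that Dou and Ren~\cite{douren} brought into the theory.

The other ideas come from outside quaternionic analysis. The obstruction is a relative of Bott's vanishing theorem for foliations~\cite{bott}. The construction uses approximation in the manner of Anders\'en and Lempert~\cite{andersen}, and singularities modeled on the wrinkles of Eliashberg and Mishachev~\cite{wrinkling}. Our key observation is that a wrinkle in dimension four is axially symmetric, so that it can be traded for a slice preserving change of coordinates.

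Section~\ref{sec:rigidity} proves a Rigidity Theorem for regular maps with regular inverse. Section~\ref{sec:signature} deduces the implication $2\Rightarrow3$. Section~\ref{sec:completion} shows how to remove symmetric singularities. Section~\ref{sec:existence} proves the implication $3\Rightarrow1$ and gives examples.


\section{The Rigidity Theorem}\label{sec:rigidity}

In this section we describe the transition maps of a locally regular atlas. The first lemma extracts information on a stem from an arbitrarily small set of nearby slices.

\begin{lemma}\label{commute}
Let $\alpha,\beta,\alpha',\beta'\in\hh$, with $\beta\neq0$. Suppose that $\alpha+I\beta$ commutes with $\alpha'+I\beta'$ for all $I$ in a nonempty open subset of $\s$. Then $\beta'=\lambda\beta$ and $\im\alpha'=\lambda\im\alpha$ for some $\lambda\in\rr$.
\end{lemma}

\begin{proof}
For $\xi\in\im\hh=\rr^3$, set
\[u(\xi):=\im(\alpha+\xi\beta)=\im\alpha+(\re\beta)\xi+\xi\times\im\beta\]
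and define $u'$ likewise from $\alpha',\beta'$. The linear part of $u$ determines $\beta$ and has rank at least $2$. The polynomial $u\times u'$ has degree at most $2$ and vanishes on an open subset of $\s$. Hence $u\times u'=(|\xi|^2-1)e$ for some $e\in\rr^3$.

If $e\neq0$, then $u$ and $u'$ take values in $e^\perp$. This forces $\beta,\beta'\in\rr e$, so $u\times u'$ has no quadratic part, a contradiction. Therefore $u\times u'=0$. Choose two components $u_1,u_2$ of $u$ with independent linear parts. They are coprime, so $u_1u_2'=u_2u_1'$ gives $u_1'=\lambda u_1$ for a constant $\lambda$. The identities $u_1u_k'=u_ku_1'$ then give $u'=\lambda u$.
\end{proof}

We will use the following known expression of the differential, see~\cite{twistor,orientation}. Let $f$ be as in~\eqref{stem}, so that $\alpha_x=\beta_y$ and $\alpha_y=-\beta_x$. At $q=x+yI$ with $y>0$, the map $df$ is right multiplication by $A:=\alpha_x+I\beta_x$ on $L_I$ and by $B:=\beta/y$ on $L_I^\perp$. Equivalently,
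\begin{equation}\label{differential}
2\,df(v)=vC+IvE,\qquad C:=\Big(\alpha_x+\frac\beta y\Big)+I\beta_x,\qquad E:=\beta_x+I\Big(\frac\beta y-\alpha_x\Big).
\end{equation}
Thus $df$ commutes with left multiplication by $I$, and $\det df\geq0$. For right regular functions the same holds with right multiplication.

\begin{theorem}[Rigidity]\label{rigidity}
Let $f$ be a germ of diffeomorphism of $\hh$. If each of $f,f^{-1}$ is left or right regular, then $f$ is conformal or slice preserving.
\end{theorem}

\begin{proof}
After replacing $f$ with $q\mapsto\overline{f(\bar q)}$ if necessary, we may assume that $f$ is given by~\eqref{stem} on a ball. Both conclusions are analytic identities, so it suffices to prove one of them on some nonempty open subset. We work where neither $q=x+yI$ nor $f(q)$ is real, and we set $K:=\im f(q)/|\im f(q)|$. Since $df$ is invertible, $\beta\neq0$.

If $K=\pm I$ on an open set, then $\alpha+I\beta$ commutes with $0+I\cdot1$ there. By Lemma~\ref{commute}, $\alpha$ and $\beta$ are real and we are done. We may therefore restrict to an open set where $K\neq\pm I$, and prove that $f$ is conformal on some open part of it. There are two cases.
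\begin{itemize}
\item Suppose $f^{-1}$ is left regular. Then $df$ commutes with left multiplication by $I$ and by $K$, which generate $\hh$. Hence $df$ is a right multiplication, and it is conformal.

\item Suppose $f^{-1}$ is right regular. Then $df(vK)=df(v)K$, that is, $v[K,C]+Iv[K,E]=0$ for all $v$. Taking $v=1$ and then $v\in L_I^\perp$, we get $[K,C]=[K,E]=0$. So $C$ and $E$ commute with $\alpha+I\beta$. By Lemma~\ref{commute} and~\eqref{differential}, both $\beta_x=-\alpha_y$ and $\beta_y=\alpha_x$ are real multiples of $\beta$. The line $\rr\beta$ is thus locally constant, and locally
\[f(q)=\varphi(q)a+b\]
with $a,b\in\hh$ constant and $\varphi$ slice preserving. The same argument, with left and right exchanged, gives $f^{-1}(p)=a'\chi(p)+b'$ on a smaller open set, with $\chi$ slice preserving.

Assume that $df$ is not conformal at some point of this set, hence on an open subset. The first formula shows that the eigenspaces of $df\circ df^{\mathsf T}$ are $L_Ia$ and $L_I^\perp a$. The second shows that they are $L_K$ and $L_K^\perp$. Since $1\in L_K$, we get $a^{-1}\in L_I\cup L_I^\perp$ for all $I$ in an open subset of $\s$. This is only possible if $a$ is real. But then $L_K=L_I$, a contradiction.\qedhere
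\end{itemize}
\end{proof}


\section{The signature of a quaternionic curve}\label{sec:signature}

This section proves the implication $2\Rightarrow3$ of Theorem~\ref{main}. We use two classical facts about the Pontryagin form $p_1(g)=-\frac1{8\pi^2}\operatorname{tr}(\Theta\wedge\Theta)$ of a metric $g$ with curvature $\Theta$. It depends only on the conformal class of $g$, see~\cite{chernsimons}. Its integral over a closed oriented $4$-manifold $M$ is $3\sigma(M)$, by the signature theorem.

\begin{lemma}\label{pontryagin}
Let $g=e^{2u}|dz|^2+|dw|^2$ on an open subset of $\cc^2$, with $u$ smooth. Let $d_wu$ be the part of $du$ in the directions of the $w$-plane. Then $4\pi^2p_1(g)=d(d_wu)\wedge d(d_wu)$.
\end{lemma}

\begin{proof}
Write $z=x_1+ix_2$, $w=x_3+ix_4$ and $u_k=\partial u/\partial x_k$. Let $j\in\{1,2\}$ and $a\in\{3,4\}$. In the coframe $e^j=e^udx_j$, $e^a=dx_a$, the connection forms are
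\[\theta_{12}=u_2dx_1-u_1dx_2,\qquad\theta_{ja}=u_ae^j,\qquad\theta_{34}=0.\]
The curvature forms are
\[\Theta_{12}=d\theta_{12}-(u_3^2+u_4^2)\,e^1\wedge e^2,\qquad\Theta_{ja}=(du_a+u_ad_wu)\wedge e^j,\qquad\Theta_{34}=0.\]
Since $\Theta_{ja}\wedge\Theta_{ja}=0$ and $d\theta_{12}\wedge e^1\wedge e^2=0$, we get
\[4\pi^2p_1(g)=d\theta_{12}\wedge d\theta_{12}=2\,du_1\wedge dx_1\wedge du_2\wedge dx_2.\]
This is the square of $du_1\wedge dx_1+du_2\wedge dx_2=-d(d_wu)$.
\end{proof}

\begin{theorem}[Vanishing]\label{vanishing}
A closed $4$-manifold $M$ with a locally regular atlas is orientable and has $\sigma(M)=0$.
\end{theorem}

\begin{proof}
The transition maps have positive Jacobian, by~\eqref{differential} and continuity. So the atlas orients $M$. Choose finitely many charts $\phi_k$ and a subordinate partition of unity $\{\chi_k\}$. Set $g:=\sum_k\chi_k\,\phi_k^*|dq|^2$. The proof has three steps.
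\begin{enumerate}
\item For $p\in M$, let $\mathcal I(p)$ be the set of indices $k$ with $p\in\operatorname{supp}\chi_k$. Consider the germs $\phi_l\circ\phi_k^{-1}$ at $\phi_k(p)$, for $k,l\in\mathcal I(p)$. Being conformal and being slice preserving define two equivalence relations on $\mathcal I(p)$. By Theorem~\ref{rigidity}, any two indices are related by at least one of them. It follows that one of the two relations has a single class.

Hence $M=M_c\cup M_s$, where all the germs are conformal at points of $M_c$ and all are slice preserving at points of $M_s$. Both sets are open, because $\mathcal I(p')\subseteq\mathcal I(p)$ for $p'$ near $p$. On $M_c$, the metric $g$ is locally conformally flat and $p_1(g)=0$.

\item Near $p\in M_s$, use one of the charts indexed by $\mathcal I(p)$ as a coordinate $x+yI$, and set $z=x+iy$. Let $g_\s$ be the round metric of $\s$. A slice preserving map with stem $\varphi$ pulls $|dq|^2$ back to $|\varphi'|^2|dz|^2+(\im\varphi)^2g_\s$. For a diffeomorphism, $|\varphi'|^2$ and $(\im\varphi/y)^2$ are smooth positive functions of $x+yI$, also at real points. Thus
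\[g=a\,|dz|^2+b\,y^2g_\s\]
with $a,b$ smooth and positive on the whole coordinate neighborhood.

The equation $y=0$ defines a $1$-dimensional submanifold $\Gamma$ of $M_s$, independent of the chart. On $M_s\setminus\Gamma$, let $\omega$ be the part of $\frac12d\log(a/b)$ along the spheres $x+y\s$. A slice preserving change of chart respects the splitting into the $z$ and $I$ directions, and it alters $\log(a/b)$ by a function of $z$ alone. So $\omega$ is well defined. It vanishes on $M_s\cap M_c$, where $a=b$, and we extend it by zero to $M_c$.

Off $\Gamma$, take an isothermal coordinate $w$ on $\s$. Then $g$ is conformal to $e^{2u}|dz|^2+|dw|^2$, where $u-\frac12\log(a/b)$ is the sum of a function of $z$ and a function of $w$. By Lemma~\ref{pontryagin},
\[4\pi^2p_1(g)=d\omega\wedge d\omega\quad\text{on }M\setminus\Gamma.\]

\item The support of $\omega$ lies in the compact subset $M\setminus M_c$ of $M_s$. Let $\delta$ be the distance from $\Gamma$. Since $\log(a/b)$ is smooth across $\Gamma$, we have $\omega=O(1)$ and $d\omega=O(1/\delta)$. Near the support of $\omega$, the boundary of the tube $\{\delta<\varepsilon\}$ has volume $O(\varepsilon^2)$. By Stokes' theorem, the integral of $d(\omega\wedge d\omega)$ outside this tube is $O(\varepsilon)$. Letting $\varepsilon\to0$, we get $3\sigma(M)=\int_Mp_1(g)=0$.\qedhere
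\end{enumerate}
\end{proof}

\begin{example}
A smooth surface of degree $d$ in $\cc\mathbb{P}^3$ has signature $d(4-d^2)/3$. For $d\neq2$, it has no locally regular atlas. This covers $\cc\mathbb{P}^2$ and the K3 surface.
\end{example}


\section{Local extension and completion of chart systems}\label{sec:completion}

We now prepare the construction of atlases. It is convenient to allow charts that are not injective.

\begin{definition}
A germ of diffeomorphism of $\hh$ is \emph{admissible} if it and its inverse are germs of slice regular functions defined on symmetric slice domains. A \emph{chart system} on a $4$-manifold is a finite open cover $\{U_k\}$ with local diffeomorphisms $F_k:U_k\to\hh$, such that the germ $F_l\circ F_k^{-1}$ determined by any point of $U_k\cap U_l$ is admissible. The system \emph{reduces to $F$} on an open set $U$ if $F_k=F$ on $U_k\cap U$ for all $k$.
\end{definition}

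Chart systems on two open sets can be united if they reduce to the same map on the intersection. On a closed manifold, a chart system yields a slice regular atlas. Indeed, shrink the cover to one by sets $U_k'\Subset U_k$, and restrict each $F_k$ to the open subsets of $U_k'$ of diameter less than $\varepsilon$. By compactness, for small $\varepsilon$ these restrictions are injective and each transition map is the restriction of one slice regular function on a symmetric slice domain.

Let $D\subseteq\cc$ be open and conjugation invariant. A smooth map $W=u+iv:D\to\cc$ that commutes with conjugation induces the map
\[\widetilde W:\widetilde D\to\hh,\qquad\widetilde W(x+yI):=u(x+iy)+v(x+iy)I.\]
It is smooth because, by Whitney's theorem on even functions, $u$ and $v/y$ are smooth functions of $(x,y^2)$. We call $W$ \emph{positive} if it is also an orientation preserving local diffeomorphism that maps $D\cap\cc^+$ into $\cc^+$. Then $\widetilde W$ is an orientation preserving local diffeomorphism.

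Our first lemma provides admissible germs by continuation along a path to the real axis.

\begin{lemma}\label{path}
Let $R$ be a nonconstant rational function with real coefficients. Let $P$ be the finite set formed by its critical values and by $R(\infty)$. Let $z_0\in\cc^+$ satisfy $R(z_0)\notin P$. Suppose that a path joins $z_0$ to a point $x_0\in\rr$, which is neither a pole nor a critical point, and that it lies in $\cc^+\cap R^{-1}(\cc^+)$ except for its end. Then $\widetilde R$ is admissible at all points of the sphere $\re z_0+(\im z_0)\s$.
\end{lemma}

\begin{proof}
The function $\widetilde R$ is slice regular off the poles, hence on a symmetric slice domain. We turn to its inverse. After a small change of the path and of $x_0$, the image $\gamma$ of the path under $R$ avoids $P$.

The path $\gamma$ may cross itself. Take a short vertical segment in $\cc^+$ issuing from $R(x_0)$, and push its free end backwards along $\gamma$ to $R(z_0)$, by a compactly supported isotopy of $\cc^+\setminus P$. We obtain a simple arc $\gamma'$ that is homotopic to $\gamma$ in $\cc\setminus P$, with fixed ends, and that lies in $\cc^+$ except for $R(x_0)$.

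Since $R$ is a covering over $\cc\setminus P$, the branch of $R^{-1}$ that sends $R(z_0)$ to $z_0$ continues along $\gamma'$. It arrives at the branch that sends $R(x_0)$ to $x_0$, which is real on $\rr$. By reflection, we get a holomorphic function $S$ that commutes with conjugation, on a thin connected neighborhood $D$ of $\gamma'$ and of its mirror image. Then $\widetilde D$ is a symmetric slice domain and $\widetilde S$ extends the local inverse of $\widetilde R$.
\end{proof}

At a real point that is neither a pole nor a critical point, $\widetilde R$ is admissible too: its inverse is a real power series on a ball.

A \emph{chain} on a compact set $Q\subset\hh$ is a composition $g_m\circ\dots\circ g_1$ in which each $g_k$ is admissible at all points of $g_{k-1}\circ\dots\circ g_1(Q)$. Although admissible maps are rigid, chains are not.

\begin{lemma}\label{chains}
Let $V\subseteq\hh$ be open and convex, let $Q\subset V$ be compact and let $\psi:V\to\hh$ be an orientation preserving smooth embedding. Then $\psi$ is a $C^1$ limit of chains on $Q$.
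\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the set of polynomial vector fields on $\rr^4$ with the following property: whenever the flow exists up to time $t\in\rr$ on a compact set, the time $t$ map is a $C^1$ limit of chains on that set. The local flows of $Y+Z$ and of $[Y,Z]$ are locally uniform limits of compositions of local flows of $Y$ and $Z$, see~\cite[\S4.8]{forstneric}. Applying this fact to the lifts of $Y,Z$ to the tangent bundle gives $C^1$ convergence. Hence $\mathfrak g$ is a Lie algebra.

The algebra $\mathfrak g$ contains the constant fields and the fields $qa$, whose flows have the form $q\mapsto qc+b$. It contains $q^n$ for all $n\geq2$: on any given ball centered at $0$, the flow of $q^n$ for small positive or negative times is a power series with real coefficients.

Brackets with constant fields are directional derivatives. Differentiating $q^2$ gives $aq+qa$, so $aq\in\mathfrak g$ for all $a\in\hh$. Thus $\mathfrak g$ contains $\mathfrak{so}(4)$ and the identity. Differentiating $q^3$ twice in a direction $I\in\s$ shows that $IqI\in\mathfrak g$. This is a nonzero symmetric traceless linear map, and $\mathfrak{so}(4)$ acts irreducibly on such maps. So $\mathfrak g\supset\mathfrak{gl}(4,\rr)$.

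For $n\geq2$, the homogeneous fields of degree $n$ are the sum of two inequivalent irreducible $\mathfrak{gl}(4,\rr)$-modules: the divergence free fields, and the fields $h(q)q$ with $h$ a real polynomial. The field $q^n$ lies in neither, since its divergence at $1$ is $4n$ and it is not everywhere a real multiple of $q$. Therefore $\mathfrak g$ contains all polynomial fields.

Finally, assume $0\in V$ after a translation. The embeddings $(\psi(tq)-\psi(0))/t$ and a path in the affine group join $\psi$ to the inclusion. So, near $Q$, the map $\psi$ is the time one map of a compactly supported time-dependent field. Freeze this field on short time intervals and approximate it by polynomial fields in the $C^2$ norm on a large ball. This exhibits $\psi$ as a $C^1$ limit of compositions of flows of elements of $\mathfrak g$.
\end{proof}

We can now remove symmetric singularities. The point is that the complex structure induced by $W$ always extends across the singular set, even if $W$ does not extend as a local diffeomorphism.

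\begin{theorem}[Completion]\label{completion}
Let $D\subseteq\cc$ be a convex open set and $E\subset D$ a compact set, both conjugation invariant. Let $W:D\setminus E\to\cc$ be positive. Let $\psi$ be an orientation preserving embedding into $\hh$ of a convex open set that contains the image of $\widetilde W$. Then $\widetilde D$ has a chart system that reduces to $\psi\circ\widetilde W$ outside a compact subset.
\end{theorem}

\begin{proof}
Choose a conjugation invariant Riemannian metric on $D$ that equals $W^*|dz|^2$ outside a compact set. By uniformization, there is an orientation preserving conformal diffeomorphism $\Phi$ from $D$, with this metric, onto the unit disk or onto $\cc$. Every antiholomorphic involution of the disk or of the plane is conjugate to $z\mapsto\bar z$. So we can take $\Phi$ positive, and then $\widetilde\Phi$ is a diffeomorphism.

Using $\widetilde\Phi$ as a coordinate, we may assume that $D$ is the unit disk or $\cc$. We may also assume that $W$ is defined and holomorphic on a neighborhood of $D\cap\{|z|\geq r_1\}$, for some $r_1>0$ in $D$.

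Fix $r_1<r<r_2$ with $r_2\in D$. Fix a smooth function $\kappa$ that equals $1$ for $|q|\leq r$ and has support in $\{|q|<r_2\}$. The Laurent series of $W$ has real coefficients. Let $R$ be a partial sum, so close to $W$ near the annulus $r_1\leq|z|\leq r_2$ that it is positive there. This is possible because $|W'|$ and $\im W/\im z$ have positive lower bounds on the annulus. By Lemma~\ref{chains}, choose a chain $g_m\circ\dots\circ g_1$ that is $C^1$-close to $\psi$ on a compact neighborhood of $\widetilde W(\{r_1\leq|q|\leq r_2\})$. If both approximations are good enough,
\[G:=\psi\circ\widetilde W+\kappa\cdot\big(g_m\circ\dots\circ g_1\circ\widetilde R-\psi\circ\widetilde W\big)\]
is a local diffeomorphism for $|q|>r_1$.

Let $P$ be as in Lemma~\ref{path}. Choose $r_1<s_0<s_1<\dots<s_{m+1}<r$ so that $R(z)\notin P$ for $s_0\leq|z|\leq s_1$. Consider the maps
\begin{align*}
&\mathrm{id}&&\text{on }\{|q|<s_1\},\\
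&g_k\circ\dots\circ g_1\circ\widetilde R&&\text{on }\{s_k<|q|<s_{k+2}\},\quad0\leq k<m,\\
&G&&\text{on }\{|q|>s_m\}.
\end{align*}
Their domains cover $\widetilde D$, and only consecutive ones meet. The first transition is $\widetilde R$. It is admissible by Lemma~\ref{path}, applied to arcs of circles centered at $0$, and by the remark after that lemma. The other transitions are $g_1,\dots,g_m$. For $|q|>r_2$, the system reduces to $G=\psi\circ\widetilde W$.
\end{proof}


\section{The Existence Theorem for manifolds of signature zero}\label{sec:existence}

This section completes the proof of Theorem~\ref{main}. We first turn a regular homotopy of hypersurfaces into a chart system. The hypersurface is pushed forward quickly, and it is pulled back, one small ball at a time, through symmetric singularities.

\begin{lemma}\label{homotopy}
Let $N$ be a closed oriented $3$-manifold and let $j_s:N\to\hh$, $s\in[0,1]$, be a smooth family of immersions. Then $[0,1]\times N$ has a chart system that reduces, near the boundary, to an orientation preserving local diffeomorphism $F$ with $F(0,\cdot)=j_0$ and $F(1,\cdot)=j_1$.
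\end{lemma}

\begin{proof}
Let $\nu_s$ be the unit normal of $j_s$ for which $(\nu_s,dj_s)$ preserves orientation. By compactness, there exist $r_0>0$ and positively oriented coordinates $\xi_k:V_k\to\{\xi\in\im\hh:|\xi|<2\}$ on $N$, for $k=1,\dots,m$, with these properties:
\begin{itemize}
\item the sets $\{|\xi_k|<1\}$ cover $N$;
\item the map $(r,p)\mapsto j_s(p)+r\nu_s(p)$ embeds $(-r_0,r_0)\times V_k$, for all $s$ and $k$.
\end{itemize}
Let $\chi\geq0$ be a smooth even function, positive exactly on $(-1,1)$. Set $\chi_k:=\chi(|\xi_k|)$ and $a:=1/\sum_k\chi_k$. Fix $C>1+\max|\partial_sj_s|$.

Let $n$ be a large integer. Choose open intervals $T_{lk}$, for $1\leq l\leq n$ and $1\leq k\leq m$, with disjoint closures in $(0,1)$ and arranged in lexicographic order. Let $s:[0,1]\to[0,1]$ be smooth and nondecreasing, with $s(0)=0$ and $s=l/n$ on each $T_{lk}$. Let $\rho_{lk}$ increase smoothly from $0$ to $1$, with $\rho_{lk}'$ compactly supported in $T_{lk}$. Define
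\begin{align*}
\tau(t,p)&:=Cs(t)+\frac{a(p)}n\Big(t-s(t)-C\sum_{l,k}\chi_k(p)\rho_{lk}(t)\Big),\\
F(t,p)&:=j_{s(t)}(p)+\tau(t,p)\,\nu_{s(t)}(p).
\end{align*}
Since $a\sum_k\chi_k=1$, we have $\tau=0$ for $t=0$ and $t=1$. For each $t$ there is an $l$ such that
\[\frac{l-1}n\leq s(t)\leq\frac ln,\qquad a\sum_{l',k}\chi_k\rho_{l'k}(t)=l-1+a\sum_k\chi_k\rho_{lk}(t).\]
So $\tau(t,\cdot)=O(1/n)$ in $C^1(N)$, uniformly in $t$. Moreover,
\[\partial_tF=s'\Big(\partial_sj_s+\tau\,\partial_s\nu_s+\big(C-\tfrac an\big)\nu_s\Big)+\frac an\Big(1-C\sum_{l,k}\chi_k\rho_{lk}'\Big)\nu_s.\]
For large $n$, the map $F(t,\cdot)$ is an immersion, and both $\nu_s$ and the vector multiplying $s'$ are positively transverse to it. Hence $F$ is an orientation preserving local diffeomorphism outside the supports of the functions $\chi_k\rho_{lk}'$. These supports are compact subsets of the disjoint boxes $T_{lk}\times V_k$.

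Identify such a box with $\widetilde D$, where $D:=T_{lk}+i(-2,2)$, by means of $(t,p)\mapsto t+\xi_k(p)$. On this box, $s$ and all the functions $\rho$ other than $\rho_{lk}$ are constant. Therefore $F=\psi\circ\widetilde W$, where
\begin{align*}
W(t+iy)&:=t-C\chi(y)\rho_{lk}(t)+iy,\\
\psi(r+\xi_k(p))&:=j_{l/n}(p)+\Big(h(p)+\frac{a(p)}nr\Big)\nu_{l/n}(p),
\end{align*}
and $h$ is a smooth function of size $O(1/n)$. The map $W$ is positive outside a compact subset of $D$. For large $n$, the map $\psi$ is an orientation preserving embedding of the convex set $\{r+\xi:-C-1<r<2,\ |\xi|<2\}$, which contains the image of $\widetilde W$.

By Theorem~\ref{completion}, each box has a chart system that reduces to $F$ outside a compact subset. We unite these systems with the single chart $F$ on the complement of those compact subsets.
\end{proof}

We will use two results of immersion theory, due to Smale, Hirsch, Po\'enaru and Phillips, see~\cite{hirsch,phillips}.
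\begin{itemize}
\item If $X$ is a compact connected $4$-manifold with $\partial X\neq\emptyset$, every trivialization of $TX$ is homotopic to the differential of an immersion $X\to\rr^4$.
\item Two immersions of a closed oriented $3$-manifold $N$ into $\rr^4$ are regularly homotopic if their trivializations $(\nu,dj)$ of $\rr\oplus TN$ are homotopic.
\end{itemize}
We also recall from~\cite{milnor} that every class in $\pi_3(SO(4))$ is represented by a map $q\mapsto(v\mapsto q^hvq^k)$ with $h,k\in\zz$, and that the corresponding bundle over $S^4$ has Pontryagin number $\pm2(h-k)$. Finally, if $X$ is oriented, a trivialization $\varphi$ of $TX$ along $\partial X$ defines a bundle over $X/\partial X$. We denote its Pontryagin number by $p_1(X,\varphi)$.

\begin{theorem}[Extension]\label{extension}
Let $X$ be a compact connected oriented $4$-manifold with $\partial X\neq\emptyset$. Let $F_0$ be an orientation preserving local diffeomorphism from a neighborhood of $\partial X$ to $\hh$. Suppose that the spin structure defined by $dF_0$ extends over $X$ and that $p_1(X,dF_0)=0$. Then $X$ has a chart system that reduces to $F_0$ near $\partial X$.
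\end{theorem}

\begin{proof}
The proof has two steps.
\begin{enumerate}
\item Assume first that $dF_0$ extends to a trivialization of $TX$. Choose an immersion $G:X\to\hh$ whose differential is homotopic to this trivialization. The restrictions of $G$ and $F_0$ to $\partial X$ are regularly homotopic. Attach to $X$ the collar $[0,1]\times\partial X$, with the chart system that Lemma~\ref{homotopy} associates with this homotopy.

Along $\{0\}\times\partial X$, the maps $G$ and $F$ agree and both preserve orientation. So they form a local diffeomorphism, for a suitable choice of the collars used in the gluing. The enlarged manifold is diffeomorphic to $X$, with the obvious identification of the boundaries. Thus $X$ has a chart system that reduces, near $\partial X$, to a map $F$ with $F=F_0$ on $\partial X$.

The germ $F^{-1}\circ F_0$ along $\partial X$ fixes $\partial X$ pointwise. By uniqueness of collars, it extends to a diffeomorphism of $X$. We pull the system back by this diffeomorphism.

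\item In general, let $B$ be a coordinate ball in the interior of $X$. The hypothesis on the spin structure and the equality $\pi_2(SO(4))=0$ show that $dF_0$ extends to a trivialization over $X\setminus B$. On $\partial B=S^3$, this trivialization is homotopic to $q\mapsto(v\mapsto q^hvq^k)$ for some $h,k$. Since $p_1(X,dF_0)=0$, we have $h=k$.

Insert $|k|$ small curls into the unit circle of $\cc$ near $i$, so that its tangent makes $k$ additional turns. Insert the mirror curls near $-i$. Extending along the normals, we obtain a positive map $W$ on a thin annulus around the circle, equal to the identity near $\pm1$. For $0\leq\theta\leq\pi$, the path $dW(e^{i\theta})$ is homotopic, with fixed ends, to the rotation by $2k\theta$.

At $q=e^{I\theta}$, the map $d\widetilde W$ acts as $dW$ on $L_I$ and as a positive scalar on $L_I^\perp$. On the other hand, $v\mapsto q^kvq^k$ rotates $L_I$ by $2k\theta$ and fixes $L_I^\perp$. So $d\widetilde W$ is homotopic to our trivialization on $S^3$.

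Theorem~\ref{completion}, with $\psi=\mathrm{id}$, gives a chart system on a slightly larger ball that reduces to $\widetilde W$ near its boundary. Step 1 applies to the complement of that ball, with the boundary data $F_0$ and $\widetilde W$.\qedhere
\end{enumerate}
\end{proof}

The manifold in Theorem~\ref{main} need not be spin. We will correct for this with one more change of coordinates, along a hypersurface that winds around a critical sphere of $q^3+3q$.

\begin{theorem}[Existence]\label{existence}
Every closed connected oriented $4$-manifold $M$ with $\sigma(M)=0$ has a chart system.
\end{theorem}

\begin{proof}
The proof has three steps. The facts on $4$-manifolds used in the first one can be found in~\cite{gompf,kirby}.
\begin{enumerate}
\item The intersection form of $M$ is unimodular of signature zero. So it is a sum of hyperbolic planes or a sum of copies of $\langle1\rangle\oplus\langle-1\rangle$. In either case it has a characteristic vector of square zero, namely $0$ or $(1,\dots,1)$. The class $w_2(M)$ has integral lifts, and modulo torsion these give all characteristic vectors. Hence some lift has square zero.

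Represent its Poincar\'e dual by a closed connected oriented surface $\Sigma$. This surface has a tubular neighborhood $X_1=\Sigma\times D^2$. Let $X_2$ be the closure of $M\setminus X_1$, which is connected, and let $N=\Sigma\times S^1$ be the common boundary. Since $\Sigma$ is dual to $w_2(M)$, there is a spin structure $\mathfrak s$ on $X_2$ that does not extend over the disks $\{p\}\times D^2$.

\item Let $\s_+\subset\s$ be an open hemisphere and let $(r,I):\Sigma\to(0,\frac12)\times\s_+\cong\rr^3$ be an immersion. Define an immersion $j:N\to\hh$ by
\[j(p,e^{i\theta}):=x+yI(p),\qquad x+iy=i\big(1+r(p)e^{i\theta}\big).\]
Let $R(z):=z^3+3z=2i+(z-i)^2(z+2i)$. Its finite critical values are $\pm2i$. It maps the punctured disk $0<|z-i|<\frac12$ into $\cc^+\setminus\{2i\}$, and the segment $(0,i)$ into $\cc^+$. By Lemma~\ref{path} with $x_0=0$, the map $\widetilde R$ is admissible near $j(N)$. Let $\varphi$ and $\varphi'$ be the trivializations of $TM|_N$ defined by the immersions $j$ and $\widetilde R\circ j$.

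\begin{enumerate}
\item \emph{Spin structures.} We compute in the coordinates $(z,I)$ of the contractible set $\cc^+\times\s_+$. The map $j$ intertwines the rotations of $D^2$ with the rotations of the $z$-plane about $i$. So, along a meridian $\{p\}\times S^1$, the trivialization $\varphi$ is homotopic to the product of a loop of plane rotations, a constant, and the inverse of a loop of plane rotations. This product is null-homotopic. Since $H_2(X_1,N;\zz/2)$ is generated by a meridian disk, the spin structure of $\varphi$ extends over $X_1$.

The derivative $R'$ has a simple zero at $i$. So $\varphi'$ differs from $\varphi$, along a meridian, by the generator of $\pi_1(SO(4))$. Thus the spin structure of $\varphi'$ agrees with $\mathfrak s$ on meridians. On $\Sigma\times\{1\}$, which $j$ maps into a contractible set where $d\widetilde R$ is invertible, it agrees with that of $\varphi$. Every spin structure of $\Sigma$ is induced by an immersion into $\rr^3$, see~\cite{pinkall}. We can therefore choose $(r,I)$ so that the spin structure of $\varphi'$ equals $\mathfrak s$ on $\Sigma\times\{1\}$ as well, hence on $N$. Then it extends over $X_2$.

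\item \emph{Pontryagin numbers.} Conjugation of $D^2$ is an orientation reversing diffeomorphism of $X_1$. Both $j$ and $\widetilde R\circ j$ intertwine it with the linear reflection $q\mapsto-\bar q$. So it preserves the relative Pontryagin classes of $\varphi$ and $\varphi'$, while it reverses the fundamental class. Hence $p_1(X_1,\varphi)=p_1(X_1,\varphi')=0$ and
\[p_1(X_2,\varphi')=3\sigma(M)-p_1(X_1,\varphi')=0.\]
\end{enumerate}

\item Insert a collar, writing $M=X_1\cup([-1,1]\times N)\cup X_2$. Extend $j$ from $\{0\}\times N$ to an orientation preserving local diffeomorphism $J$ of a neighborhood of the collar, with image so close to $j(N)$ that $\widetilde R$ is admissible on it. The maps $J$, for $t<\frac12$, and $\widetilde R\circ J$, for $t>-\frac12$, form a chart system on this neighborhood.

By step 2 and Theorem~\ref{extension}, the manifolds $X_1$ and $X_2$ have chart systems that reduce near their boundaries to $J$ and to $\widetilde R\circ J$, respectively. After shrinking the neighborhood of the collar, we unite the three systems.\qedhere
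\end{enumerate}
\end{proof}

As observed in Section~\ref{sec:completion}, a chart system on $M$ yields a slice regular atlas whose transition maps extend to symmetric slice domains. Together with Theorems~\ref{localextension} and~\ref{vanishing}, this proves Theorem~\ref{main}. We conclude with some consequences.

\begin{example}
The following manifolds have signature zero and are therefore quaternionic curves: closed orientable hyperbolic $4$-manifolds; products of two closed orientable surfaces; homotopy $4$-spheres; and $\cc\mathbb{P}^2\#\overline{\cc\mathbb{P}^2}$. In the last case, neither summand is a quaternionic curve.
\end{example}

\begin{corollary}
Every finitely presented group is the fundamental group of a compact quaternionic curve. The interior of every compact connected orientable $4$-manifold with nonempty boundary has a slice regular atlas.
\end{corollary}

\begin{proof}
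Every finitely presented group is the fundamental group of a closed oriented $4$-manifold. Connected sums with copies of $\cc\mathbb{P}^2$ or $\overline{\cc\mathbb{P}^2}$ make the signature zero and do not change the group. For the second statement, the double of the manifold has an orientation reversing diffeomorphism, so its signature is zero. We restrict an atlas of the double.
\end{proof}


\begin{thebibliography}{99}

\bibitem{andersen} E. Anders\'en, L. Lempert, On the group of holomorphic automorphisms of $\cc^n$, \emph{Invent. Math.} 110 (1992), 371--388.

\bibitem{hopf} D. Angella, C. Bisi, Slice-quaternionic Hopf surfaces, \emph{J. Geom. Anal.} 29 (2019); arXiv:1606.06128.

\bibitem{tori} C. Bisi, G. Gentili, On quaternionic tori and their moduli space, \emph{J. Noncommut. Geom.} 12 (2018).

\bibitem{bott} R. Bott, On a topological obstruction to integrability, in \emph{Global Analysis}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970.

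\bibitem{chernsimons} S.-S. Chern, J. Simons, Characteristic forms and geometric invariants, \emph{Ann. of Math.} 99 (1974), 48--69.

\bibitem{advancesrevised} F. Colombo, G. Gentili, I. Sabadini, D. Struppa, Extension results for slice regular functions of a quaternionic variable, \emph{Adv. Math.} 222 (2009), 1793--1808.

\bibitem{douren} X. Dou, G. Ren, Riemann slice-domains over quaternions I, preprint, 2018.

\bibitem{wrinkling} Y. Eliashberg, N. Mishachev, Wrinkling of smooth mappings and its applications. I, \emph{Invent. Math.} 130 (1997), 345--369.

\bibitem{forstneric} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{direct} G. Gentili, A. Gori, G. Sarfatti, A direct approach to quaternionic manifolds, \emph{Math. Nachr.} 290 (2017); arXiv:1612.03685.

\bibitem{affine} G. Gentili, A. Gori, G. Sarfatti, On compact affine quaternionic curves and surfaces, \emph{J. Geom. Anal.} 31 (2021).

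\bibitem{twistor} G. Gentili, S. Salamon, C. Stoppato, Twistor transforms of quaternionic functions and orthogonal complex structures, \emph{J. Eur. Math. Soc.} 16 (2014), 2323--2353.

\bibitem{local} G. Gentili, C. Stoppato, A local representation formula for quaternionic slice regular functions, \emph{Proc. Amer. Math. Soc.} 149 (2021).

\bibitem{advances} G. Gentili, D. C. Struppa, A new theory of regular functions of a quaternionic variable, \emph{Adv. Math.} 216 (2007), 279--301.

\bibitem{perotti} R. Ghiloni, A. Perotti, Slice regular functions on real alternative algebras, \emph{Adv. Math.} 226 (2011), 1662--1691.

\bibitem{orientation} R. Ghiloni, A. Perotti, On a class of orientation-preserving maps of $\rr^4$, \emph{J. Geom. Anal.} 31 (2021); arXiv:1902.11227.

\bibitem{gompf} R. Gompf, A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

\bibitem{hirsch} M. W. Hirsch, Immersions of manifolds, \emph{Trans. Amer. Math. Soc.} 93 (1959), 242--276.

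\bibitem{kato} Ma. Kato, Compact differentiable $4$-folds with quaternionic structures, \emph{Math. Ann.} 248 (1980), 79--96.

\bibitem{kirby} R. Kirby, \emph{The topology of $4$-manifolds}, Lecture Notes in Math. 1374, Springer, 1989.

\bibitem{milnor} J. Milnor, On manifolds homeomorphic to the $7$-sphere, \emph{Ann. of Math.} 64 (1956), 399--405.

\bibitem{phillips} A. Phillips, Submersions of open manifolds, \emph{Topology} 6 (1967), 171--206.

\bibitem{pinkall} U. Pinkall, Regular homotopy classes of immersed surfaces, \emph{Topology} 24 (1985), 421--434.

\bibitem{sommese} A. J. Sommese, Quaternionic manifolds, \emph{Math. Ann.} 212 (1975), 191--214.

\end{thebibliography}

\end{document}
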